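\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\myparagraph}[1]{\par\medskip\noindent\textbf{#1.} }
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\dc}[1]{#1\mathord{\downarrow}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\Node}{\mathsf{Node}}
\newcommand{\Edge}{\mathsf{Edge}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\JoinOp}{\mathsf{Join}}
\newcommand{\tup}{\mathsf{tuple}}
\newcommand{\prd}{\mathsf{prod}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for Special Treewidth, Multiple Context-Free Languages, and Their Downward Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

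\begin{document}
\maketitle

\begin{abstract}
Many decidable models of concurrent recursive programs have runs that form an MSO-definable class of graphs of bounded special treewidth. Aiswarya, Baumann, Saivasan, Sch\"utze, and Zetzsche proved that the word languages of such classes coincide with the multiple context-free languages. They also gave a doubly exponential downward closure construction for grammars of fixed dimension.

We give simpler proofs of both results, with bounds that are at least as good. To describe a grammar in logic, it suffices to say that each marked tuple of intervals is justified by a production. No nesting axioms are needed. To compute downward closures, it suffices to prove one pumping lemma for subwords and then run an exhaustive search. No decorated or accelerated grammars are needed.
\end{abstract}

\section{Introduction}

\myparagraph{Runs as graphs}
A run of a program with several stacks can be drawn as a path with extra edges that connect pushes to pops. Restricting attention to runs of bounded treewidth makes reachability decidable, and this explains many underapproximations used in verification~\cite{MP11}. Aiswarya, Baumann, Saivasan, Sch\"utze, and Zetzsche~\cite{ABSSZ} determined which action sequences arise under a bound on \emph{special} treewidth (stw). Their first main result says that the resulting languages are those of multiple context-free grammars (MCFG).

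\myparagraph{Downward closures}
The set of subwords of a language is always regular, and it can often stand in for an infinite-state component of a larger system. The second main result of~\cite{ABSSZ} computes an NFA for this set in doubly exponential time, given an MCFG of fixed dimension.

\myparagraph{Contributions}
We reprove both results, including their quantitative forms. There are two main simplifications.

The first concerns the translation from grammars to logic. The sentence in~\cite{ABSSZ} forces its models to encode derivation trees. For this it uses six nesting conditions, a second-order labelling, and conditions on maximal paths. Our observation is that \emph{a model need not encode a tree, as long as its word is derivable}. One first-order axiom per nonterminal ensures this, by induction on the length of intervals.

The second concerns downward closures. The proof in~\cite{ABSSZ} repeatedly extends the grammar by projected and searching nonterminals, computes ``watershed alphabets'', adds accelerated productions, and shortens derivation trees by surgery. We replace all of this by Lemma~\ref{lem:pump}: \emph{if a word in the downward closure is cut into exponentially many blocks, then one block can be repeated}. The remaining steps are elementary. A small variation also lowers the bound for unrestricted dimension from five exponentials to three.

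Our translation from tree automata to grammars is a trimmed version of the one in~\cite{ABSSZ}, and we claim no new idea there. The only external results we use are Courcelle's theorem and Ramsey's theorem for triangles. The original proofs rely on Courcelle's and Ramsey's theorems as well.

\myparagraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the theorems. The characterization is proved in Sections~\ref{sec:tomcfg} and~\ref{sec:tomso}. Section~\ref{sec:dc}, which is independent of these two, treats downward closures.

\myparagraph{Related work}
From~\cite{ABSSZ} we keep the description of paths by their end colors, the bracket graph of a derivation and its tree decomposition, and the use of Ramsey's theorem on maps between tuple entries. Bracket graphs extend the matchings that Lautemann, Schwentick, and Th\'erien used for context-free languages~\cite{LST94}. Passing from graphs to MCFG has precedents in the theory of hyperedge replacement~\cite{EH91,Weir92} and in Krishna's report on bounded split-width~\cite{Krishna13}.

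Pumping between prescribed cuts goes back to Ehrenfeucht, Parikh, and Rozenberg~\cite{EPR81}, and following marked positions down a tree goes back to Ogden~\cite{Ogden68}. The usual strong pumping lemma fails for MCFG~\cite{KKMSY14}, whereas we only pump up to subwords. For a different substitute, see~\cite{DEFL25}. Describing downward closures by ideals is due to Jullien~\cite{Jullien69}. Zetzsche~\cite{Zetzsche16} pointed out that bounding the length of these ideals is a form of pumping, and we use his test for ideal inclusion. Recent tight bounds for indexed languages~\cite{MMZ26} concern a class that is incomparable with ours.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $u\preceq v$ if $u$ is a (scattered) subword of $v$. Tuples are compared entrywise. The \emph{downward closure} of $L\subseteq\Sigma^*$ is $\dc{L}=\{u\mid u\preceq v\text{ for some }v\in L\}$.

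\myparagraph{Multiple context-free grammars}
An MCFG $\G$ over $\Sigma$ has finitely many nonterminals, each with an arity, and finitely many productions
\[ A(s_1,\dots,s_m)\leftarrow B_1(\bar x_1),\dots,B_p(\bar x_p). \]
The variables in the body are pairwise distinct. The entries $s_i$ of the head are words over $\Sigma$ and these variables, and they use each variable at most once in total. The sets $R(A)$ of derivable tuples are the least sets closed under the productions, read as implications from right to left. We put $\Lang(\G)=R(S)$, where $S$ is a start nonterminal of arity~$1$. Such languages are called MCFL.

A $d$-MCFG$(r)$, where $d,r\ge1$, has arities at most $d$ (the \emph{dimension}) and at most $r$ atoms per body (the \emph{rank}). We omit $r$ if it is unrestricted. The size $|\G|$ is the number of symbols needed to write $\G$ down. We allow arity $0$, which can be avoided by adding a dummy entry $\eps$.

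Call $\G$ \emph{nondeleting} if all arities are positive and every body variable occurs in the head. The following standard construction achieves this~\cite{SMFK91}. Discard all productions that mention a nonterminal deriving nothing. For each $A$ and each nonempty set $I$ of its entries, create a nonterminal $A^I$. Its productions come from those of $A$: keep the head entries in $I$, restrict each body atom to the variables that still occur, and drop atoms with no such variable. By induction on derivations, $R(A^I)$ is the projection of $R(A)$ to $I$. Dimension and rank do not grow, and the size grows by a factor $O(2^d)$.

\myparagraph{Graphs and special treewidth}
An \emph{lo-graph} has finitely many vertices with labels in $\Sigma\cup\{\eps\}$, the successor relation $\Succ$ of a linear order $<$, and edge relations $E_\gamma$ indexed by a finite set $\Gamma$. Its \emph{word} is the concatenation of its labels in this order. Formulas of monadic second-order logic (MSO) may use the labels, $\Succ$, and the $E_\gamma$. They can define $<$.

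A \emph{special tree decomposition} is a rooted tree of sets of vertices, called bags. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty path along one branch. A graph has stw at most $k$ if it has such a decomposition with bags of size at most $k$. For an MSO sentence $\phi$, let $\Lang^k(\phi)$ be the set of words of lo-graphs that satisfy $\phi$ and have stw at most $k$. These sets, for arbitrary $\Gamma$, $\phi$, and $k$, are the \emph{MSO-definable bounded-stw languages}.

\myparagraph{Tree automata}
A \emph{$k$-term} builds a graph in which some vertices carry pairwise distinct colors from $[k]$. It starts from empty graphs $\bot$ and uses these operations:
\begin{itemize}
\item $\Node(c,a)$ adds a vertex with label $a\in\Sigma\cup\{\eps\}$ and a currently unused color $c$.
\item $\Succ(c,c')$ adds a new $\Succ$-edge from the vertex colored $c$ to the vertex colored $c'$.
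\item $\Edge(\gamma,c,c')$ puts this pair of vertices into $E_\gamma$.
\item $\Free(c)$ erases the color $c$.
\item $\JoinOp$ forms the disjoint union of two graphs that have no color in common.
\end{itemize}
A \emph{width-$k$ tree automaton} $\A$ is a deterministic bottom-up automaton over these symbols. Its size $|\A|$ counts states and transitions. We write $\Lang(\A)$ for the set of words of those lo-graphs that are built by accepted terms, ignoring colors. We use Courcelle's theorem in the same form as~\cite{ABSSZ}.

\begin{fact}[\cite{Courcelle90,Courcelle10}]\label{fact:courcelle}
For every MSO sentence $\phi$ and $k\ge1$, there is a width-$k$ tree automaton $\A$ whose accepted lo-graphs are the models of $\phi$ of stw at most $k$. In particular, $\Lang(\A)=\Lang^k(\phi)$.
\end{fact}

\section{Main results}\label{sec:main}

The following four theorems correspond to Theorems 3.1--3.4 of~\cite{ABSSZ}.

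\begin{theorem}\label{thm:main}
A language is an MSO-definable bounded-stw language if and only if it is an MCFL.
\end{theorem}

This is immediate from Fact~\ref{fact:courcelle} and two translations.

\begin{theorem}\label{thm:tomcfg}
Let $k\ge1$. From a width-$k$ tree automaton $\A$, one can compute a $k$-MCFG$(2)$ for $\Lang(\A)$ in time $|\A|\cdot2^{O(k\log k)}$.
\end{theorem}

\begin{theorem}\label{thm:tomso}
From a $d$-MCFG$(r)$ $\G$, one can compute an MSO sentence $\phi$ such that $\Lang^{6dr}(\phi)=\Lang(\G)$.
\end{theorem}

\myparagraph{Downward closures}
The time bound stated in~\cite{ABSSZ} for the next theorem is $2^{2^{\mathrm{poly}(|\G|)}}$. As in that paper, the rank is part of the input.

\begin{theorem}\label{thm:dc}
Let $d$ be fixed. From a $d$-MCFG $\G$, one can compute an NFA for $\dc{\Lang(\G)}$ in time $2^{2^{O(|\G|\log|\G|)}}$.
\end{theorem}

Two exponentials are necessary, by the following example from~\cite{ABSSZ}. Start from $A_0(a,a)$ and $A_0(b,b)$, add $A_{h+1}(xy,x'y')\leftarrow A_h(x,x'),A_h(y,y')$ for $h<n$, and add $S(xx')\leftarrow A_n(x,x')$. The longest words in the downward closure are the words $ww$ with $w\in\{a,b\}^{2^n}$. Accepting runs on these $2^{2^n}$ words must have pairwise distinct middle states.

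\section{Bounded-stw languages have multiple context-free grammars}\label{sec:tomcfg}

While a term builds an lo-graph, the $\Succ$-edges form disjoint paths. The grammar stores one word for each path.

\begin{proof}[Proof of Theorem~\ref{thm:tomcfg}]
Record the set of colors in use in the states of $\A$, and delete transitions that violate the requirements on colors. This costs a factor $2^{O(k)}$.

Say that a term \emph{spells} $(w_1,\dots,w_m)$ with \emph{profile} $(b_1,e_1)\cdots(b_m,e_m)$ if its vertices and $\Succ$-edges form $m$ disjoint directed paths, where the $i$-th path reads $w_i$ and leads from color $b_i$ to color $e_i$. Here, $*$ stands for ``no color''.

We use a nonterminal $[q,\sigma]$ of arity $m$ for each state $q$ and each list $\sigma$ of $m\le k$ pairs over $[k]\cup\{*\}$. A transition with target $q'$ and source $q$ (sources $q,p$ for $\JoinOp$, none for $\bot$) contributes all productions of the following form among these nonterminals:
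\[
\begin{array}{l@{\qquad}r@{\;\leftarrow\;}l}
\bot & [q',\eps]() & \emptyset\\
\Node(c,a) & [q',\sigma(c,c)](\bar x,a) & [q,\sigma](\bar x)\\
\Succ(c,c') & [q',\sigma(b,e)](\bar x,yz) & [q,\sigma(b,c)(c',e)](\bar x,y,z)\\
\Edge(\gamma,c,c') & [q',\sigma](\bar x) & [q,\sigma](\bar x)\\
\Free(c) & [q',\sigma[c\mapsto *]](\bar x) & [q,\sigma](\bar x)\\
\JoinOp & [q',\sigma\tau](\bar x,\bar y) & [q,\sigma](\bar x),\ [p,\tau](\bar y).
\end{array}
\]
We add productions that permute the pairs of a list together with their arguments. Finally, we add $S(x_1\cdots x_m)\leftarrow[q,\sigma](x_1,\dots,x_m)$ whenever $q$ is accepting and $m\le1$. There are $2^{O(k\log k)}$ lists and permutations, which gives the time bound.

Each line describes the effect of its operation on the paths. So, by induction, every tuple in $R([q,\sigma])$ is spelled with profile $\sigma$ by a term that reaches $q$. If $m\le1$, this term builds an lo-graph. Hence $R(S)\subseteq\Lang(\A)$.

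Conversely, let $t$ be an accepted term that builds an lo-graph. The $\Succ$-edges of every subterm form disjoint paths, and every $\Succ$ operation links the end of one path to the start of another. If a subterm has at least two paths, then each of them is extended later and so has a colored endpoint. Thus no subterm has more than $k$ paths. The productions can therefore follow $t$ bottom-up, permuting the list before each $\Succ$ operation, and they derive the word of $t$.
\end{proof}

\section{Every MCFL is definable at bounded stw}\label{sec:tomso}

We now prove Theorem~\ref{thm:tomso}. Assume that $\G$ is nondeleting, and take one edge relation $E_A$ for each nonterminal $A$.

\myparagraph{The sentence}
An \emph{interval} $y$ is given by two first-order variables $y^-,y^+$ for its endpoints. For $A$ of arity $m$, let $\tup_A(y_1,\dots,y_m)$ say that
\[ y_1^-,\ y_1^+,\ y_2^-,\ y_2^+,\ \dots,\ y_m^-,\ y_m^+ \]
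is a walk along $E_A$ through $\eps$-labelled vertices, and that $y_i^-<y_i^+$ for all $i$.

Let $\pi$ be a production $A(s_1,\dots,s_m)\leftarrow B_1(\bar x_1),\dots,B_p(\bar x_p)$. The formula $\prd_\pi(y_1,\dots,y_m)$ says that one can assign an interval to each symbol occurrence in $s_1,\dots,s_m$, and thus to each variable of $\pi$, so that:
\begin{enumerate}
\item[(a)] every occurrence of a letter $a$ is assigned a single vertex labelled $a$;
\item[(b)] $\tup_{B_j}(\bar x_j)$ holds for every $j$;
\item[(c)] if $s_i=\alpha_1\cdots\alpha_\ell$, then $(y_i^-,\alpha_1^-),(\alpha_1^+,\alpha_2^-),\dots,(\alpha_\ell^+,y_i^+)$ are $\Succ$-edges. For $\ell=0$, this means $\Succ(y_i^-,y_i^+)$.
\end{enumerate}
Let $\mathit{all}$ be the interval from the first to the last vertex, whose existence we require. The sentence is
\[ \phi\;=\;\tup_S(\mathit{all})\ \wedge\ \bigwedge_A\forall\bar y\,\Big(\tup_A(\bar y)\rightarrow\bigvee_{\pi\text{ with head }A}\prd_\pi(\bar y)\Big). \]
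Its models may contain tuples that overlap or cross. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:sound}
The word of every model of $\phi$ belongs to $\Lang(\G)$.
\end{lemma}
\begin{proof}
Write $w(y)$ for the word on the interval $y$. We show that $\tup_A(\bar y)$ implies $(w(y_1),\dots,w(y_m))\in R(A)$, by induction on the sum of the sizes of $y_1,\dots,y_m$. Choose $\pi$ with $\prd_\pi(\bar y)$. By (c), the intervals of the symbols of $s_i$ tile $y_i$ from left to right, except for its two $\eps$-labelled endpoints. So each $\bar x_j$ has a smaller sum of sizes than $\bar y$. By (b) and induction, it carries a tuple in $R(B_j)$. By (a) and the tiling, applying $\pi$ to these tuples gives $(w(y_1),\dots,w(y_m))$. The lemma is the case $\tup_S(\mathit{all})$.
\end{proof}

\begin{lemma}\label{lem:complete}
Every $w\in\Lang(\G)$ is the word of a model of $\phi$ of stw at most $6dr$.
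\end{lemma}
\begin{proof}
Evaluate a derivation tree of $w$ with each head $A(s_1,\dots,s_m)$ replaced by $A(\langle s_1\rangle,\dots,\langle s_m\rangle)$. The positions of the resulting word are our vertices, and brackets get the label $\eps$. For each tree node with nonterminal $A$, link its $2m$ brackets by an $E_A$-path, in the order in which they appear in the head. These paths are disjoint, so $\tup_A$ holds exactly for the brackets of such a node. The production $\pi$ at that node witnesses $\prd_\pi$, and the root gives $\tup_S(\mathit{all})$. Hence $\phi$ holds.

For a tree node $v$, let $X_v$ consist of the brackets of $v$ and of its children. Let $z_1,\dots,z_h$ be the letter positions written by $v$, in the order of its head. Replace $v$ by a vertical chain of bags $X_v\cup\{z_j,z_{j+1}\}$ for $0\le j\le h$, omitting $z_0$ and $z_{h+1}$. Attach the chains of its children below the lowest bag.

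Every $E_A$-edge lies in some $X_v$. Every $\Succ$-edge comes from two adjacent symbols in a bracketed head, so it lies in a bag of that node's chain. A letter occurs in two consecutive bags. A bracket of $v$ occurs exactly in the chains of $v$ and of its parent, if any. So this is a special tree decomposition, with bags of size at most $2d(r+1)+2\le6dr$.
\end{proof}

The two lemmas prove Theorem~\ref{thm:tomso}, and with it Theorem~\ref{thm:main}. If a single edge relation $E$ is preferred, replace $E_A(x,y)$ by $E(x,y)\wedge x\in Y_A$ and quantify the sets $Y_A$ existentially.

\section{Downward closures by pumping}\label{sec:dc}

We turn to Theorem~\ref{thm:dc}. Make $\G$ nondeleting, let $n\ge2$ be the resulting size, and let $L=\Lang(\G)$. By Ramsey's theorem~\cite{Ramsey30}, there is a number $K$ such that every coloring of the pairs of a $K$-element set with $d^d$ colors has a monochromatic triangle. Put
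\[ N=n^{2nK}. \]
For fixed $d$, we have $N=2^{O(|\G|\log|\G|)}$.

\subsection{Pumping a block}

Consider two nodes on a branch of a derivation tree that carry the same nonterminal $A$, of arity $m$. The part of the tree between them is a \emph{context}. It defines a map $c$ on $m$-tuples of words that sends $R(A)$ into $R(A)$. The entries of $c(x_1,\dots,x_m)$ are words over $\Sigma$ and the variables, in which each variable occurs exactly once in total. The \emph{flow} $f_c\colon[m]\to[m]$ sends $h$ to the index of the entry that contains $x_h$. Clearly, $f_{c\circ e}=f_c\circ f_e$, and the entries of $c$ outside the image of $f_c$ are constant.

Applying a context can lose subwords. For $c(x,y)=(xy,a)$, the tuple $c(b,b)=(bb,a)$ is not above $(b,b)$. However, further applications lose nothing: $(bb,a)\preceq(bba,a)\preceq(bbaa,a)$. The proof below uses that this is true whenever the flow is idempotent.

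\begin{lemma}\label{lem:pump}
If $u_1\cdots u_N\in\dc{L}$ for words $u_1,\dots,u_N$, then there is a $j$ with
\[ u_1\cdots u_{j-1}\,u_j^*\,u_{j+1}\cdots u_N\subseteq\dc{L}. \]
\end{lemma}
\begin{proof}
We may assume that no block $u_j$ is empty and, after enlarging the blocks, that $w=u_1\cdots u_N$ is in $L$. Mark the first letter of each block and fix a derivation tree of $w$. Every entry of every node occupies a factor of $w$. Its \emph{weight} is the number of marks in that factor.

\smallskip\noindent\emph{Finding two contexts.}
An entry is a concatenation of at most $n$ letters and entries of children. So an entry of weight $\mu>n$ contains an entry of a child of weight at least $\mu/n$. Descend in this way from the root, which has weight $N$, until the weight is at most $n$. For every $h\in[nK]$, we meet an entry with weight in $(n^{2h-1},n^{2h}]$. Select one for each $h$. The selected entries are nested, and any two differ in weight by at least $3$.

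There are at most $n$ pairs of a nonterminal and one of its indices. So for some $A$ and $i$, at least $K$ selected entries are $i$-th entries of $A$-nodes. Color each pair of these nodes by the flow of the context between them. A monochromatic triangle gives an upper context $c$ and a lower context $e$ such that $c$, $e$, and $g=c\circ e$ have the same flow. This flow is idempotent. If $F$ is its image, then
\begin{equation}\label{eq:retract}
f_c,\ f_e,\text{ and }f_g\text{ have image }F\text{ and fix }F\text{ pointwise.}
\end{equation}
Let $\bar y$ and $\bar z=c(\bar y)$ be the tuples at the middle and the top node. As the selected entries are nested, we have $i\in F$ and $z_i=Uy_iV$, where $U$ and $V$ together contain at least three marks. One of them contains two marks, and hence a whole block $u_j$.

\smallskip\noindent\emph{Pumping.}
We claim that every tuple $\bar t$ in the image of $g$ satisfies
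\begin{equation}\label{eq:grow}
\bar t\preceq g(\bar t)\qquad\text{and}\qquad Ut_iV\preceq g(\bar t)_i .
\end{equation}
If $h\in F$, then $g(\bar t)_h$ contains $t_h$. If $h\notin F$, then entry $h$ of $g$ is constant, so $g(\bar t)_h=t_h$. This proves the first part. For the second, let $x_h$ with $h\ne i$ occur in entry $i$ of $c$. Then $f_c(h)\ne h$, so $h\notin F$, and entry $h$ of $e$ is the constant $y_h$. Therefore $g(\bar t)_i=U\,e(\bar t)_i\,V$. Since $e(\bar t)_i$ contains $t_i$, the claim follows.

The tuple $\bar z$ is in the image of $g$. By~\eqref{eq:grow}, for every $\nu\ge1$, the tuple $g^{\nu-1}(\bar z)\in R(A)$ is above $\bar z$, and its $i$-th entry is above $U^\nu y_iV^\nu$. Use this tuple instead of $\bar z$ at the top node. This shows that $w$ stays in $\dc{L}$ when $U$ and $V$ are replaced by $U^\nu$ and $V^\nu$. Finally, if $U=U'u_jU''$, then $U'u_j^\nu U''\preceq U^\nu$, and likewise for $V$.
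\end{proof}

\subsection{Short ideals}

An \emph{atom} is a language $\{a,\eps\}$ with $a\in\Sigma$, or $\Delta^*$ with $\Delta\subseteq\Sigma$. An \emph{ideal} is a concatenation of atoms. It is \emph{short} if it has fewer than $2N$ atoms. Ideals are downward closed. They are also \emph{directed}: finitely many members have a common superword in the ideal, as one sees atom by atom.

\begin{lemma}\label{lem:ideals}
For every $w\in\dc{L}$, there is a short ideal $I$ with $w\in I\subseteq\dc{L}$.
\end{lemma}
\begin{proof}
Among the ideals with $w\in I\subseteq\dc{L}$, which include $\dc{\{w\}}$, take one with the fewest atoms. Suppose it is not short. Write $I=I_1\cdots I_N$ with at least two atoms in each $I_j$. The language $I_j^*$ is a single atom, namely $\Delta^*$ for the set $\Delta$ of letters in $I_j$. By minimality, for each $j$ there is a word
\[ w_j\in I_1\cdots I_{j-1}\,I_j^*\,I_{j+1}\cdots I_N\setminus\dc{L}. \]
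Factorize each $w_j$ accordingly. Altogether, this uses finitely many words from each $I_h$. Let $u_h\in I_h$ be a common superword of them. Then $u_1\cdots u_N\in I\subseteq\dc{L}$. But for every $j$, the word $w_j$ is a subword of a member of $u_1\cdots u_j^*\cdots u_N$. This contradicts Lemma~\ref{lem:pump}.
\end{proof}

\subsection{The algorithm}

The \emph{witness} of an ideal $I$ is the word of $I$ obtained by replacing each atom $\{a,\eps\}$ by $a$ and each atom $\Delta^*$ by $(v_\Delta v_\Delta)^{2N}$, where $v_\Delta$ lists the letters of $\Delta$. The following test is from~\cite{Zetzsche16}. We include its proof.

\begin{lemma}\label{lem:witness}
An ideal $I$ is included in $\dc{L}$ if and only if its witness is in $\dc{L}$.
\end{lemma}
\begin{proof}
Only ``if'' needs a proof. By Lemma~\ref{lem:ideals}, the witness lies in a short ideal $J\subseteq\dc{L}$. Factorizing it along the atoms of $J$ makes fewer than $2N$ cuts. So for each atom $\Delta^*$ of $I$ with $\Delta\ne\emptyset$, one of its factors $v_\Delta v_\Delta$ lies within a single atom of $J$. That atom must include $\Delta^*$. We can thus replace all these factors by arbitrary words over their respective alphabets and remain in $J$. As $J$ is downward closed, $I\subseteq J$.
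\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
Enumerate the short ideals, of which there are at most $(2^n+n+1)^{2N}$. Keep those whose witness is in $\dc{L}$. By Lemmas~\ref{lem:ideals} and~\ref{lem:witness}, their union is $\dc{L}$. Each has an NFA with at most $2N$ states, and we output the union of these NFAs.

It remains to test the witnesses, which have length at most $\ell=8nN^2$. Let $D_A$ be the set of tuples of words of length at most $\ell$ that are below some member of $R(A)$. We compute the sets $D_A$ by saturation: apply a production to tuples already found, and add all tuples of words of length at most $\ell$ below the result. This is sound because productions are monotone for $\preceq$. It is complete by induction on derivations, because a tuple in $D_A$ takes at most $\ell$ letters from each entry of each child. There are at most $n(n+1)^{d\ell}$ candidate tuples and at most $n$ atoms per body. So computing $D_S$, and hence the whole algorithm, takes time $2^{\mathrm{poly}(N)}$.
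\end{proof}

\begin{remark}\label{rem:dimension}
If $d$ is part of the input, the algorithm can be run in triply exponential time. The number $K$ only serves to obtain~\eqref{eq:retract}, and for this $K=M^d+1$ with $M=2d^d+1$ is enough.

To see this, number the $K$ nodes from the top, and let $f_{st}$ be the flow between nodes $s<t$. Take the largest $\rho\in[d+1]$ such that some $f_{st}$ with $t-s=M^{d+1-\rho}$ has at least $\rho$ values. The choice $\rho=1$ is possible, and clearly $\rho\le d$. Cut $[s,t]$ into $M$ equal intervals. By maximality, each of their flows has at most $\rho$ values. Three of their left endpoints $p<p'<p''$ have the same flow $\beta=f_{pt}=f_{p't}=f_{p''t}$. Its image $F$ has at least $\rho$ elements, since $f_{st}$ factors through $\beta$. Each $f\in\{f_{pp'},f_{p'p''},f_{pp''}\}$ satisfies $f\circ\beta=\beta$ and has at most $\rho$ values. So it fixes $F$ pointwise and has image $F$, as required.

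Now $n$ and $K$ are exponential in $|\G|$, so $N$ is doubly exponential and $2^{\mathrm{poly}(N)}$ is triply exponential.
\end{remark}

\section{Conclusion}

We have recovered both main results of~\cite{ABSSZ} without axiomatizing derivation trees and without accelerating grammars. We have not revisited the application of that paper to concurrent programs. For unrestricted dimension, Remark~\ref{rem:dimension} improves the five-fold exponential bound given there, but it does not decide whether two exponentials suffice.

\begin{thebibliography}{99}
\small

\bibitem{ABSSZ}
C.~Aiswarya, P.~Baumann, P.~Saivasan, L.~Sch\"utze, and G.~Zetzsche.
Bounded treewidth, multiple context-free grammars, and downward closures.
arXiv:2512.01973, 2025.

\bibitem{Courcelle90}
B.~Courcelle.
The monadic second-order logic of graphs I: Recognizable sets of finite graphs.
\emph{Inf. Comput.} 85(1):12--75, 1990.

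\bibitem{Courcelle10}
B.~Courcelle.
Special tree-width and the verification of monadic second-order graph properties.
In \emph{FSTTCS 2010}, LIPIcs 8, pages 13--29.

\bibitem{DEFL25}
A.~Duncan, M.~Elder, L.~Frenkel, and M.~Lyu.
A substitution lemma for multiple context-free languages.
arXiv:2509.02117, 2025.

\bibitem{EPR81}
A.~Ehrenfeucht, R.~Parikh, and G.~Rozenberg.
Pumping lemmas for regular sets.
\emph{SIAM J. Comput.} 10(3):536--541, 1981.

\bibitem{EH91}
J.~Engelfriet and L.~Heyker.
The string generating power of context-free hypergraph grammars.
\emph{J. Comput. Syst. Sci.} 43(2):328--360, 1991.

\bibitem{Jullien69}
P.~Jullien.
\emph{Contribution \`a l'\'etude des types d'ordres dispers\'es}.
Doctoral thesis, Universit\'e de Marseille, 1969.

\bibitem{KKMSY14}
M.~Kanazawa, G.~M. Kobele, J.~Michaelis, S.~Salvati, and R.~Yoshinaka.
The failure of the strong pumping lemma for multiple context-free languages.
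\emph{Theory Comput. Syst.} 55(1):250--278, 2014.

\bibitem{Krishna13}
S.~Krishna.
Multiple context free grammars.
Internship report, LSV, ENS Cachan, 2013.

\bibitem{LST94}
C.~Lautemann, T.~Schwentick, and D.~Th\'erien.
Logics for context-free languages.
In \emph{CSL 1994}, LNCS 933, pages 205--216.

\bibitem{MP11}
P.~Madhusudan and G.~Parlato.
The tree width of auxiliary storage.
In \emph{POPL 2011}, pages 283--294.

\bibitem{MMZ26}
R.~Mandel, C.~Mascle, and G.~Zetzsche.
The complexity of downward closures of indexed languages.
In \emph{LICS 2026}. arXiv:2601.19466.

\bibitem{Ogden68}
W.~Ogden.
A helpful result for proving inherent ambiguity.
\emph{Math. Syst. Theory} 2(3):191--194, 1968.

\bibitem{Ramsey30}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc.} s2-30(1):264--286, 1930.

\bibitem{SMFK91}
H.~Seki, T.~Matsumura, M.~Fujii, and T.~Kasami.
On multiple context-free grammars.
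\emph{Theor. Comput. Sci.} 88(2):191--229, 1991.

\bibitem{Weir92}
D.~J. Weir.
Linear context-free rewriting systems and deterministic tree-walking transducers.
In \emph{ACL 1992}, pages 136--143.

\bibitem{Zetzsche16}
G.~Zetzsche.
The complexity of downward closure comparisons.
In \emph{ICALP 2016}, LIPIcs 55, pages 123:1--123:14. arXiv:1605.03149.

\end{thebibliography}

\end{document}
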